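\documentclass[12pt,twoside,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsfonts,amsmath}
\title{\large{MAXIMAL ORTHOGONAL SETS FOR THE CUBE\\ WHICH LIE ON FINITELY MANY LINES}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{twr}{Theorem}
\newtheorem{lem}{Lemma}
\def\er{\mathbb{R}}
\def\zet{\mathbb{Z}}
\def\en{\mathbb{N}}
\def\ef{\mathbb{F}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\Alt{\operatorname{Alt}}

\begin{document}
\maketitle

\begin{abstract}
It is shown that if $n\ge 17$ or $n=15$, then the unit cube $[0,1)^n$ has a maximal orthogonal set of exponentials whose frequencies lie on finitely many lines, and that finitely many two-dimensional planes suffice in every dimension. This answers a question of Kolountzakis, Lev and Matolcsi, whose examples require subspaces of dimension $\lceil 2n/3\rceil$.
\end{abstract}

\section{Introduction}
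\noindent
In 1930, Ott-Heinrich Keller \cite{K} observed that if translates $[0,1)^n+t$, $t\in T$, tile $\er^n$, then any two elements of $T$ differ by a non-zero integer in some coordinate. The same condition says that the exponentials $e^{2\pi i\langle t,x\rangle}$, $t\in T$, are pairwise orthogonal in $L^2([0,1)^n)$. In 1974, Bent Fuglede \cite{F} began the systematic comparison of orthogonal bases of exponentials with tilings. For the cube the matter was decided at the end of the 1990s by Iosevich and Pedersen \cite{IP} and by Lagarias, Reeds and Wang \cite{LRW}: the exponentials form an orthogonal basis exactly when the cubes form a tiling. An orthogonal system can, however, be impossible to enlarge without being a basis. In 2011, \L ysakowska and Przes\l awski \cite{LP1}, who speak of unextendible systems of cubes, described all such systems in dimension 3. In 2024, Kolountzakis, Lev and Matolcsi \cite{KLM} asked how small a maximal orthogonal set can be. They proved that it is always infinite, and they exhibited one in $\er^3$ which lies on finitely many planes. They defined the affine dimension of a set as the least $k$ such that finitely many $k$-dimensional affine subspaces cover it, and posed the problem of finding the smallest affine dimension $a(n)$ of a maximal orthogonal set in $\er^n$ \cite[Problem 5.3]{KLM}. Cartesian products of their example give $a(n)\le\lceil 2n/3\rceil$, and we know of no better bound in the literature.

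We prove here that $a(n)\le 2$ for every $n$, and that $a(n)=1$ for $n=15$ and for all $n\ge 17$. The latter value is the smallest possible, and it contrasts with the low dimensions, where $a(2)=a(3)=2$. For $4\le n\le 14$ and for $n=16$ we do not decide which of the values 1 and 2 is taken. The proof reduces the problem to the construction of a finite intersecting family of words together with certain dominating subfamilies. The reduction uses the enumeration of cosets of $\zet$ from \cite{LP2}. Projective planes, which are classical examples of maximal intersecting families (see \cite{EL,Fu}), lead to the bound 2. In order to reach lines we replace them by spaces of binary matrices.

\section{The existence of thin maximal sets}
\noindent
We write $\en=\{1,2,\ldots\}$ and $[n]=\{1,\ldots,n\}$. The field with $q$ elements is denoted by $\ef_q$.

Two vectors $s,t\in\er^n$ are called \textit{orthogonal} if $s_j-t_j\in\zet\setminus\{0\}$ for some $j\in[n]$. This happens if and only if the exponentials with frequencies $s$ and $t$ are orthogonal on the unit cube, and the term is never used in its Euclidean sense. A set $T\subset\er^n$ is \textit{orthogonal} if any two of its elements are. It is \textit{maximal} if it is orthogonal and is not properly contained in an orthogonal set. By Zorn's lemma, every orthogonal set is contained in a maximal one. We denote by $a(n)$ the least $k$ such that some maximal set in $\er^n$ is covered by finitely many affine subspaces of dimension $k$.

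The elements of $\er/\zet$ are called \textit{letters}, and the elements of $(\er/\zet)^n$ are called \textit{words} of length $n$. The \textit{type} of $x\in\er^n$ is the word $(x_1+\zet,\ldots,x_n+\zet)$. Two words \textit{meet} if they agree in at least one coordinate. Orthogonal vectors have types that meet.

We begin with the known lower bounds. The first assertion below and the case $n=2$ are contained in \cite[Corollary 6.2 and Theorem 2.1]{KLM}, while the maximal sets in $\er^3$ are classified in \cite{LP1}. A direct argument is included for completeness.

\begin{twr}\label{low}
We have $a(n)\ge 1$ for every $n$. Moreover, $a(2)\ge 2$ and $a(3)\ge 2$.
\end{twr}

\noindent
{\bf Proof}.
Let $T$ be a finite non-empty orthogonal set and let $t\in T$. If a sufficiently large integer is added to the first coordinate of $t$, then the resulting vector is orthogonal to every element of $T$. Hence maximal sets are infinite.

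Let $T\subset\er^2$ be maximal. Words of length 2 which pairwise meet all agree in one and the same coordinate. Up to a translation and the order of coordinates, $T$ is therefore contained in a set $\{(k,l+\theta_k)\colon k,l\in\zet\}$ with $\theta_k\in[0,1)$. The latter set is orthogonal, so it equals $T$, and it is not covered by finitely many lines.

Let $T\subset\er^3$ be maximal. We claim that the types of its elements fall under one of the following cases:
\begin{itemize}
\item[(1)] they all agree in one coordinate;
\item[(2)] there is a word with which each of them agrees in at least two coordinates;
\item[(3)] there are four of them, any two agree in exactly one coordinate, and no three agree in a common coordinate.
\end{itemize}
If no two types agree in exactly one coordinate, then (2) holds. Otherwise, after permuting the coordinates, there are types $(a,b,c)$ and $(a,b',c')$ with $b\ne b'$ and $c\ne c'$. If (1) fails, then some type begins with $a'\ne a$, and by symmetry we may take it to be $(a',b,c')$. A word that meets these three either agrees with $(a,b,c')$ in at least two coordinates or equals $(a',b',c)$. If $(a',b',c)$ is not among the types, then (2) holds. If it is, then no fifth word meets all four, and (3) holds.

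\medskip
\noindent
\textit{Case 1.} We may assume that $T\subset\zet\times\er^2$. Each section $\{y\colon (k,y)\in T\}$, $k\in\zet$, is a maximal set in $\er^2$, and the planar case applies.

\medskip
\noindent
\textit{Case 2.} We may assume that every element of $T$ has at least two integer coordinates. With $t\in T\setminus\zet^3$ associate the column of those points of $\zet^3$ which share the two integer coordinates of $t$. By orthogonality, different columns are disjoint, none of them contains a point of $T$, and elements with the same column differ by an integer vector. Thus $T$ is contained in a set obtained from $\zet^3$ by sliding pairwise disjoint columns along themselves. This set is orthogonal, so it equals $T$. It has a point within distance 1 of every point of $\zet^3$, and so it is not covered by finitely many lines.

\medskip
\noindent
\textit{Case 3.} Each of the six pairs of types shares a coset of $\zet$ in one coordinate, and elements of these two types take different values there. Split the coset into two parts, each containing the values taken by one of the types. Every type receives three parts, and $T$ is contained in the union of the four corresponding products. This union is orthogonal, so it equals $T$. All twelve parts are non-empty and at least six are infinite. Hence one of the products has two infinite factors, and it is not covered by finitely many lines.
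\hfill$\square$\\

We now pass to the constructions. Following \cite{LP2}, fix a \textit{natural code}, that is, a mapping $\varepsilon\colon\er\to\en$ whose restriction to every coset of $\zet$ is a bijection onto $\en$.

A finite set $\F$ of words of length $n$ is called \textit{saturated} if the words which meet every member of $\F$ are precisely the members of $\F$. Two words are \textit{$j$-neighbours} if they agree in the $j$-th coordinate and in no other. A subset $D\subseteq\F$ is a \textit{$j$-kernel} of $\F$ if no two distinct members of $D$ are $j$-neighbours and every member of $\F\setminus D$ has a $j$-neighbour in $D$.

Every member $X$ of a saturated family $\F$ has a $j$-neighbour in $\F$, for each $j$. Indeed, replace $X_j$ by a letter which does not occur in $\F$. The new word fails to meet some $Y\in\F$, and $Y$ meets $X$.

\begin{lem}\label{real}
Let $\F$ be a saturated family of words of length $n$. Suppose that $D_1,\ldots,D_n\subseteq\F$ satisfy the following conditions:
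\begin{itemize}
\item[(1)] any two distinct $X,Y\in\F$ agree in a coordinate $j$ such that $\{X,Y\}\not\subseteq D_j$;
\item[(2)] for each $j\in[n]$, every member of $\F\setminus D_j$ has a $j$-neighbour in $D_j$;
\item[(3)] every member of $\F$ belongs to $D_j$ for at most $k$ indices $j$.
\end{itemize}
Then some maximal set in $\er^n$ is covered by finitely many translates of coordinate subspaces of dimension at most $k$.
\end{lem}

\noindent
{\bf Proof}.
Write $\F=\{X^1,\ldots,X^N\}$. Let $B_r$ be the set of all vectors $x$ of type $X^r$ such that, for each $j\in[n]$,
$$
\varepsilon(x_j)=r\quad\text{if } X^r\notin D_j,\qquad\qquad
\varepsilon(x_j)>N\quad\text{if } X^r\in D_j.
$$
Each $B_r$ is non-empty, and it is orthogonal because its elements have the same type. Let $x\in B_r$ and $y\in B_s$, where $r\ne s$, and let $j$ be the coordinate given by (1) for $X^r$ and $X^s$. Then $x_j-y_j\in\zet$ and $\varepsilon(x_j)\ne\varepsilon(y_j)$, so $x$ and $y$ are orthogonal. Hence $B_1\cup\ldots\cup B_N$ is contained in a maximal set $T$.

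Let $x\in T$. The type of $x$ meets every $X^s$, since $T$ contains a vector of type $X^s$. As $\F$ is saturated, this type is some $X^r$. We claim that
\begin{equation}\label{bound}
\varepsilon(x_j)\le N\quad\text{whenever } X^r\notin D_j.
\end{equation}
Suppose that $X^r\notin D_j$ and $\varepsilon(x_j)>N$. By (2), the word $X^r$ has a $j$-neighbour $X^s\in D_j$. The set $B_s$ contains a vector $y$ with $y_j=x_j$. For $i\ne j$ the difference $x_i-y_i$ is not an integer. Thus $x$ and $y$ are not orthogonal, although they are elements of $T$ of different types. This proves (\ref{bound}).

By (\ref{bound}) and (3), all but at most $k$ coordinates of $x$ belong to a finite set of real numbers which does not depend on $x$.
\hfill$\square$\\

Whenever the letters of a family come from a finite set, such as $\ef_q$, we identify this set with a subset of $\er/\zet$. For a prime power $q$, let $\mathcal{P}_q$ be the following family of $q^2$ words with $q+1$ coordinates, indexed by $\ef_q\cup\{\infty\}$. The word corresponding to $(a,b)\in\ef_q^2$ has the letter $at+b$ in the coordinate $t\in\ef_q$, and the letter $a$ in the coordinate $\infty$. Any two distinct members of $\mathcal{P}_q$ agree in exactly one coordinate. Any two letters from $\ef_q$, prescribed in two different coordinates, occur together in exactly one member.

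\begin{lem}\label{plane}
The family $\mathcal{P}_q$ is saturated.
\end{lem}

\noindent
{\bf Proof}.
Suppose that a word $C$ meets every member of $\mathcal{P}_q$, and that exactly $r$ of its letters belong to $\ef_q$. Let $1+u_X$ be the number of coordinates in which $C$ agrees with $X\in\mathcal{P}_q$, so that $u_X\ge0$. Counting single agreements and ordered pairs of agreements, we obtain
$$
\sum_X u_X=q(r-q),\qquad \sum_X u_X(u_X+1)=r(r-1).
$$
The first equality gives $r\ge q$. If $r=q$, then all $u_X$ vanish, contrary to the second equality. So $r=q+1$, whence $\sum u_X=q$ and $\sum u_X^2=q^2$. It follows that $u_X=q$ for some $X$, that is, $C=X$.
\hfill$\square$\\

Longer words will be obtained by a substitution of the kind customary for intersecting families (compare \cite{EL}). Let $\F$ and $\G$ be saturated families of lengths $p\ge2$ and $l\ge1$. For each letter $a$ occurring in the last coordinate of $\F$, choose a translate $\G_a$ of $\G$ in $(\er/\zet)^l$, in such a way that no member of $\G_a$ meets a member of $\G_b$ when $a\ne b$. This is possible because both families are finite. Put
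$$
\F[\G]:=\{(X_1,\ldots,X_{p-1},Y)\colon X\in\F,\ Y\in\G_{X_p}\}.
$$
We call $X$ the \textit{parent} of the word $(X_1,\ldots,X_{p-1},Y)$. Two members of $\F[\G]$ agree in a coordinate $j<p$ if and only if their parents do. They agree in at least one of the last $l$ coordinates if and only if their parents agree in the coordinate $p$.

\begin{lem}\label{subst}
The family $\F[\G]$ is saturated. Consequently, saturated families exist for every length $l\ne2$.
\end{lem}

\noindent
{\bf Proof}.
Any two members of $\F[\G]$ meet, since their parents do. Let $(C,C')$ be a word which meets all members of $\F[\G]$, where $C$ has length $p-1$ and $C'$ has length $l$. If $C'$ belongs to some $\G_a$, put $b=a$. Otherwise let $b$ be a letter which does not occur in $\F$. In both cases, for each $X\in\F$ with $X_p\ne b$ there is $Y\in\G_{X_p}$ which does not meet $C'$, and therefore $C$ meets $(X_1,\ldots,X_{p-1})$. Hence $(C,b)$ meets every member of $\F$, and so $(C,b)\in\F$. This excludes the second case, and in the first it shows that $(C,C')\in\F[\G]$.

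A single letter forms a saturated family of length 1. Lemma \ref{plane} provides the lengths 3 and 4, and passing from $\G$ to $\mathcal{P}_2[\G]$ increases the length by 2.
\hfill$\square$

\begin{twr}\label{crit}
Let $k\ge1$, and let $\F$ be a saturated family of length $p>k$ in which any two distinct words agree either in exactly one coordinate or in more than $k$ coordinates. Let $n=p$ or $n\ge p+2$. Suppose that $D_j$ is a $j$-kernel of $\F$ for each $j<p$, that $D_p,\ldots,D_n$ are $p$-kernels of $\F$, and that every word belongs to $D_j$ for at most $k$ indices $j\in[n]$. Then some maximal set in $\er^n$ is covered by finitely many translates of coordinate subspaces of dimension at most $k$.
\end{twr}

\noindent
{\bf Proof}.
By Lemma \ref{subst}, there is a saturated family $\G$ of length $n-p+1$, and $\F[\G]$ is a saturated family of length $n$. Let $D_j^*$ consist of those members of $\F[\G]$ whose parents belong to $D_j$. We verify the conditions of Lemma \ref{real} for these sets. Condition (3) is immediate.

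Take two distinct members of $\F[\G]$. If their parents agree in more than $k$ coordinates, which includes the case of equal parents, then so do the words themselves, and (1) follows from (3). Otherwise the parents are distinct $j$-neighbours for some $j\in[p]$. The words then agree in a coordinate $i$, where $i=j$ if $j<p$, and $i\ge p$ if $j=p$. Since $D_i$ is a $j$-kernel, it does not contain both parents. This proves (1).

Let $W=(X_1,\ldots,X_{p-1},Y)$ have the parent $X\notin D_i$. If $i<p$, take an $i$-neighbour $X'\in D_i$ of $X$. Every word with the parent $X'$ is an $i$-neighbour of $W$. If $i\ge p$, take a $p$-neighbour $X'\in D_i$ of $X$, and an $(i-p+1)$-neighbour $Y'$ of $Y$ in the saturated family $\G_{X_p}$. Then $(X'_1,\ldots,X'_{p-1},Y')$ belongs to $D_i^*$ and is an $i$-neighbour of $W$. This proves (2).
\hfill$\square$

\begin{twr}\label{two}
If $3\le n\le16$, then $a(n)\le2$.
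\end{twr}

\noindent
{\bf Proof}.
Consider $\mathcal{P}_q$, with the coordinates ordered so that $1\in\ef_q$ comes last. For a coordinate $u$ and a letter $b\in\ef_q$, let $E(u,b)$ be the set of the $q$ words which have $b$ in the coordinate $u$. In any coordinate $t\ne u$ these words exhibit each element of $\ef_q$ exactly once. Hence $E(u,b)$ is a $t$-kernel.

Every word belongs to exactly two of the $2q$ sets $E(0,b)$ and $E(\infty,b)$, $b\in\ef_q$. Assign $E(\infty,0)$ to the coordinate $0$ and $E(0,0)$ to the coordinate $\infty$. Each of the remaining $2q-2$ sets is a kernel for every other coordinate. If $n\le2q$, we can therefore choose $n$ distinct sets as required in Theorem \ref{crit}, with $k=2$ and $p=q+1$. It follows that $a(n)\le 2$ whenever $n=q+1$ or $q+3\le n\le2q$. The values covered in this way are as follows:
$$
\begin{array}{c|c|c|c|c|c}
q & 2 & 3 & 4 & 5 & 8\\ \hline
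n & 3 & 4,\,6 & 5,\,7,\,8 & 6,\,8,\,9,\,10 & 9,\,11,\,12,\ldots,16
\end{array}
$$
They include all integers from 3 to 16.
\hfill$\square$\\

To apply Theorem \ref{crit} with $k=1$ we need pairwise disjoint kernels. A kernel of $\mathcal{P}_q$ contains $q$ of its $q^2$ words, so the $q+1$ kernels cannot be disjoint. We turn to a family in which kernels can be much sparser.

Let $m\ge1$ and $V=\ef_2^{m+1}$. Denote by $\mathcal{L}_m$ the set of all $m\times(m+1)$ matrices over $\ef_2$. We regard $L\in\mathcal{L}_m$ as a word of length $2^{m+1}-1$. Its coordinates are indexed by the non-zero vectors $v\in V$, and its letter in the coordinate $v$ is $Lv\in\ef_2^m$. Thus $L$ and $L'$ are $v$-neighbours if and only if $(L+L')v=0$ and $L+L'$ has rank $m$.

\begin{lem}\label{lin}
The family $\mathcal{L}_m$ is saturated.
\end{lem}

\noindent
{\bf Proof}.
Any two members meet, because their difference annihilates a non-zero vector.

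For $S\subseteq V$, a function $g\colon V\to\ef_2$ and a linear functional $\varphi$ on $V$, put
$$
w_S(\varphi):=\sum_{v\in S}(-1)^{g(v)+\varphi(v)}.
$$
The inequality $w_S(\varphi)<0$ means that $\varphi$ agrees with $g$ on fewer than half of the points of $S$. By the orthogonality of characters, the mean of $w_S^2$ over all $\varphi$ is $|S|$. The mean of $w_S$ is $0$ if $0\notin S$, and it is $(-1)^{g(0)}$ if $0\in S$. We draw two conclusions.
\begin{itemize}
\item[(a)] If $S$ is non-empty and $0\notin S$, then $w_S(\varphi)<0$ for some $\varphi$.
\item[(b)] If $g(0)=0$ and $g$ is not linear, then $w_V(\varphi)<0$ for some $\varphi$.
\end{itemize}
To see (b), note that $\sum_\varphi w_V(\varphi)=|V|$ and $\sum_\varphi w_V(\varphi)^2=|V|^2$. If no term were negative, one of them would equal $|V|$, and $g$ would be linear.

Let $f$ be a word with all letters in $\ef_2^m$ which does not belong to $\mathcal{L}_m$. Put $f(0)=0$ and view $f=(f_1,\ldots,f_m)$ as a mapping from $V$ to $\ef_2^m$. Some component, say $f_1$, is not linear. We choose linear functionals $\varphi_1,\ldots,\varphi_m$ one after another so that the sets
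$$
S_i:=\{v\in V\setminus\{0\}\colon \varphi_1(v)=f_1(v),\ldots,\varphi_i(v)=f_i(v)\}
$$
satisfy $|S_i|\le2^{m+1-i}-2$. By (b), there is $\varphi_1$ which agrees with $f_1$ on at most $2^m-1$ points. One of these points is $0$, so $|S_1|\le2^m-2$. Let $i<m$. If $S_i$ is empty, any $\varphi_{i+1}$ will do. Otherwise (a) gives $\varphi_{i+1}$ with $|S_{i+1}|<|S_i|/2\le2^{m-i}-1$, as required. In the end $S_m$ is empty, so the matrix with the rows $\varphi_1,\ldots,\varphi_m$ does not meet $f$.

Finally, suppose that a word with some letters outside $\ef_2^m$ meets all members of $\mathcal{L}_m$. It still does so after these letters are replaced by arbitrary elements of $\ef_2^m$, and so all words obtained in this way belong to $\mathcal{L}_m$. Two of them differ in exactly one coordinate. This is impossible, because two distinct linear mappings on $V$ differ on at least $2^m\ge 2$ vectors.
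\hfill$\square$\\

Let $\Alt_m$ be the space of alternating $m\times m$ matrices over $\ef_2$, that is, of symmetric matrices with zero diagonal. Alternating matrices of odd order are a classical example of a maximal space of singular matrices (see \cite{FLR}). We need the following stronger property over $\ef_2$.

\begin{lem}\label{alt}
Let $m$ be odd, and let $M$ be an $m\times m$ matrix over $\ef_2$. The coset $M+\Alt_m$ contains an invertible matrix if and only if $M\notin\Alt_m$.
\end{lem}

\noindent
{\bf Proof}.
An alternating matrix has even rank, so the condition is necessary. We prove its sufficiency by induction on $m$, the case $m=1$ being clear. Let $m\ge3$ and $M\notin\Alt_m$. The quadratic form $Q(x)=x^{\top}Mx$ does not vanish identically. The matrix $M+M^{\top}$ is alternating, so it annihilates some $r\ne0$. Then $Q(y+r)=Q(y)+Q(r)$ for every $y$.

There is $x\notin\{0,r\}$ with $Q(x)=1$. If $Q(r)=0$, this is obvious. If $Q(r)=1$, take any $y\notin\{0,r\}$ and let $x$ be one of $y$ and $y+r$. Choose a basis whose first vector is $r$ and whose third vector is $x$. A change of basis acts on matrices by $A\mapsto U^{\top}AU$, which preserves both $\Alt_m$ and invertibility. We may therefore assume that $M_{12}=M_{21}$ and $M_{33}=1$.

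By adding an alternating $2\times 2$ matrix to the upper left block we can make both of its off-diagonal entries equal to $M_{11}M_{22}+1$. This block then has determinant 1. The lower right block, of order $m-2$, is not alternating, so by the induction hypothesis it becomes invertible after an alternating matrix is added to it. Finally, by adding an alternating matrix supported on the two off-diagonal blocks, we make the upper right block zero. The resulting matrix is block triangular and invertible.
\hfill$\square$

\begin{twr}\label{one}
If $n=15$ or $n\ge17$, then there is a maximal set in $\er^n$ which is covered by finitely many lines parallel to the coordinate axes.
\end{twr}

\noindent
{\bf Proof}.
Let $m\ge3$ be odd. For $L\in\mathcal{L}_m$, let $L^{(m+1)}$ be the square matrix formed by the first $m$ columns of $L$. For $i\in[m]$, let $L^{(i)}$ be obtained from $L^{(m+1)}$ by replacing its $i$-th column with the last column of $L$. In all cases $L^{(i)}$ consists of the columns of $L$ other than the $i$-th. By an \textit{$i$-class} we mean a set of the form
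$$
\{L\in\mathcal{L}_m\colon L^{(i)}\in M+\Alt_m\},
$$
where $M$ is an $m\times m$ matrix. For each $i\in[m+1]$, the $i$-classes partition $\mathcal{L}_m$ into $2^{m(m+1)/2}$ sets of equal size.

We first show that if $v\in V$ and $v_i=1$, then every $i$-class $D$ is a $v$-kernel. The equation $Zv=0$ expresses the $i$-th column of $Z$ as a linear combination of the other columns. Hence $Z\mapsto Z^{(i)}$ is a rank-preserving bijection from $\{Z\in\mathcal{L}_m\colon Zv=0\}$ onto the set of all $m\times m$ matrices. If $L,L'\in D$, then $(L+L')^{(i)}$ is alternating and thus singular, so $L$ and $L'$ are not $v$-neighbours. Now let $L\notin D$, and let $M$ define $D$ as above. Then $L^{(i)}+M\notin\Alt_m$. By Lemma \ref{alt}, there is $Z\in\mathcal{L}_m$ such that $Zv=0$ and $Z^{(i)}$ is an invertible element of $L^{(i)}+M+\Alt_m$. The matrix $L+Z$ belongs to $D$ and is a $v$-neighbour of $L$.

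Next we find many pairwise disjoint classes. Put $\delta(L):=(L_{11},\ldots,L_{mm})$. Let $e_1,\ldots,e_m$ be the standard basis of $\ef_2^m$, let $e_{m+1}:=e_1$, and define
$$
\begin{array}{ll}
P_i:=\{L\colon \delta(L)\in\{e_{i+1},\ e_i+e_{i+1}\}\}, & \quad i\in[m],\\[1ex]
P_{m+1}:=\{L\colon \delta(L)\in\{0,\ e_1+\ldots+e_m\}\}. &
\end{array}
$$
Since $m\ge3$, the $2m+2$ vectors listed here are distinct, and so the sets $P_1,\ldots,P_{m+1}$ are pairwise disjoint. Membership in $P_i$ depends only on the entries $L_{rr}$ with $r\ne i$. These are diagonal entries of $L^{(i)}$, so they are constant on each $i$-class. Thus $P_i$ is a union of $i$-classes. As it contains the fraction $2^{1-m}$ of all matrices, the number of these classes is
$$
s:=2^{m(m+1)/2+1-m}=2^{m(m-1)/2+1}\ge2^{m+1}.
$$
Altogether we have $(m+1)s\ge2^{m+3}$ pairwise disjoint classes.

Order the $p=2^{m+1}-1$ coordinates of $\mathcal{L}_m$ so that $\mathbf{1}=(1,\ldots,1)$ comes last. To each non-zero $v\ne\mathbf{1}$ assign an $i$-class contained in $P_i$, where $i$ is the least index with $v_i=1$. At most $2^m\le s$ vectors give the same $i$, so the assigned classes can be taken distinct. Each of them is a kernel for the coordinate to which it is assigned. All the classes which are left over are kernels for the coordinate $\mathbf{1}$. For every $n$ with $p\le n\le2^{m+3}$, we thus have pairwise disjoint kernels $D_1,\ldots,D_n$ of the kind required in Theorem \ref{crit}. By Lemma \ref{lin}, that theorem applies with $k=1$. It yields the desired set whenever
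$$
n=2^{m+1}-1\qquad\text{or}\qquad 2^{m+1}+1\le n\le2^{m+3}.
$$
For $m=3$ these are the dimensions $15$ and $17,\ldots,64$. For $m=5$ the interval is $65,\ldots,256$, and in general the intervals for $m=3,5,7,\ldots$ cover all $n\ge17$.
\hfill$\square$\\

Since $a(n)\le n$ trivially, Theorems \ref{low}, \ref{two} and \ref{one} together give the result announced in the introduction.

\begin{twr}\label{main}
For every $n$ we have $1\le a(n)\le2$. Moreover, $a(2)=a(3)=2$, whereas $a(n)=1$ for $n=1$, for $n=15$ and for all $n\ge17$.
\end{twr}

\end{document}
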